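\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Riccati equations and the affine plank problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any finite family of planks covering a planar convex body has total relative width at least $4\sqrt3-6>0.928$. The previous bound was about $0.836$. Bang's affine plank conjecture predicts the bound $1$, which we do not reach. The proof uses an algebraic Riccati equation to adapt an inner product to the planks. It also gives the bound $2\sqrt2-2$ in dimension three, and the bound $4/(3+s)$ for bodies of Minkowski asymmetry $s$ in any dimension.
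\end{abstract}
\maketitle

\section{Introduction}
Bang's plank theorem~\cite{Bang} says that planks covering a convex body have total width at least the minimal width of the body. In the same paper, Bang asked whether the same is true when each plank is compared with the width of the body in its own direction. Ball proved this for centrally symmetric bodies~\cite{Ball}. For general bodies the question is open even in the plane, and the best estimates that we know of in the literature are due to Bakaev--Yehudayoff~\cite{BY}. In this paper, we close more than half of the gap between their planar estimate and the conjectured value. We also improve their estimates in higher dimensions.

Let $K\subset\R^d$ be a convex body, that is, a compact convex set with non-empty interior. A \textit{plank} is the closed region between two distinct parallel hyperplanes.

\begin{definition}
The \textit{relative width} $\rw_K(P)$ of a plank $P$ is the width of $P$ divided by the width of the narrowest parallel plank containing $K$.
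\end{definition}

The \textit{affine plank conjecture} asserts that $\sum_i\rw_K(P_i)\geq 1$ whenever the planks $P_1,\ldots,P_n$ cover $K$. To state our main theorem, set
\[
\rho_d:=\begin{cases}
\sqrt{\dfrac{d+1}{2}} & d\text{ odd},\\[3mm]
\sqrt{\dfrac{d(d+2)}{2(d+1)}} & d\text{ even}.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $P_1,\ldots,P_n$ be planks covering a convex body $K\subset\R^d$. Then
\[
\sum_{i=1}^n\rw_K(P_i)\geq\frac{2}{1+\rho_d}.
\]
In particular, the sum is at least $4\sqrt3-6$ if $d=2$, and at least $2\sqrt2-2$ if $d=3$.
\end{theorem}

The same argument gives a bound that does not involve the dimension. The \textit{Minkowski asymmetry} $s(K)$ is the least $s$ such that $sK$ contains a translate of $-K$. It equals $1$ exactly when $K$ is centrally symmetric, so the following statement contains Ball's theorem.

\begin{theorem}\label{thm:asymmetry}
Let $P_1,\ldots,P_n$ be planks covering a convex body $K$. Then
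\[
\sum_{i=1}^n\rw_K(P_i)\geq\frac{4}{3+s(K)}.
\]
\end{theorem}

\begin{remark}
These are partial results, and the affine plank conjecture remains open for every $d\geq2$. The new ingredient in both is Theorem~\ref{thm:system}, which we now describe.

Each plank $P_i$ determines a chord $c_i$ joining the two supporting hyperplanes of $K$ parallel to it. If one could escape all the planks by moving along these chords, by amounts equal to the relative widths, the conjecture would follow. This is not always possible (Example~\ref{ex:chords}). Ball's idea~\cite{Ball} is to move along other vectors $u_i$, chosen so that Bang's lemma applies, and to confine the resulting point to an ellipsoid determined by the chords. When $K$ is not symmetric, there is a loss in fitting this ellipsoid into $K$.

We follow Ball's strategy, but we show that one can take $u_i=\frac12(c_i+v_i)$, where the second moment matrix of the vectors $v_i$ is dominated by that of the chords. Half of each move is then along a chord and causes no loss. Only the other half has to be estimated.
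\end{remark}

\subsection{Outline}
We fix notation in Section~\ref{sec:notation} and recall Bang's lemma in Section~\ref{sec:bang}. In Section~\ref{sec:riccati}, we construct the vectors $u_i$ from a Riccati equation and Brouwer's fixed point theorem. Theorems~\ref{thm:main} and~\ref{thm:asymmetry} are proved in Section~\ref{sec:proof}. Section~\ref{sec:examples} illustrates the construction on triangles. Finally, in Section~\ref{sec:cuts}, we bound the largest piece left when a convex body is cut by hyperplanes.

\subsection{Background}
Apart from the symmetric case, the affine plank conjecture is known for two planks~\cite{Bang2}, for planks in two directions~\cite{Gardner}, and for three planks in the plane~\cite{Hunter}. Akopyan--Polyanskii recently gave a short proof of Ball's theorem~\cite{AP}. We refer to~\cite{Verreault} for a survey.

Applying Ball's theorem to a symmetric body inside $K$ gives the lower bound $2/(1+s(K))$, and hence the bound $2/(1+d)$; see~\cite{CM,BY}. Theorem~\ref{thm:asymmetry} is stronger than this for every non-symmetric body.

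Bakaev--Yehudayoff proved the bound $2/(1+\sqrt d)$ by applying Bang's argument with $K-K$ in John's position~\cite[Theorem 8]{BY}. In their closing remark, they note that $\sqrt d$ may be replaced by the Banach--Mazur distance from $K-K$ to the Euclidean ball. Combining this with the bound $2/(1+s(K))$, they obtain approximately $0.836$ in the plane. For a triangle, their remark already gives $4\sqrt3-6$. Theorem~\ref{thm:main} extends this value to all planar bodies. Their inner product depends only on $K$, while ours depends on the directions and widths of the planks. The following table compares the bounds, with decimals truncated.

\begin{center}
\begin{tabular}{l|cccc}
$d$ & 2 & 3 & 4 & 5\\
\hline
Bakaev--Yehudayoff & $\approx0.836$ & 0.732 & 0.666 & 0.618\\
Theorem~\ref{thm:main} & 0.928 & 0.828 & 0.784 & 0.732
\end{tabular}
\end{center}

\section{Notation and conventions}\label{sec:notation}

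Throughout, $K\subset\R^d$ is a convex body and $a_1,\ldots,a_n\in\R^d$ are vectors normalized by
\[
\max_{x\in K}\ip{a_i}{x}-\min_{x\in K}\ip{a_i}{x}=1.
\]
We also fix positive numbers $w_1,\ldots,w_n$ and write $W:=\sum_iw_i$. With this normalization, the planks with normal $a_i$ and relative width $w_i$ are the sets
\begin{equation}\label{eq:plank}
\{x\in\R^d:|\ip{a_i}{x}-m_i|\leq w_i/2\},\qquad m_i\in\R.
\end{equation}
Let $p_i$ and $q_i$ be points of $K$ at which $\ip{a_i}{\cdot}$ is largest and smallest, respectively. We call $c_i:=p_i-q_i$ the $i$-th \textit{chord}. Thus $\ip{a_i}{c_i}=1$.

To a tuple $v=(v_1,\ldots,v_n)$ of vectors in $\R^d$ we attach a zonotope and a second moment matrix,
\[
Z(v):=\sum_{i=1}^n\frac{w_i}{2}[-v_i,v_i],\qquad S(v):=\sum_{i=1}^nw_iv_iv_i^T.
\]
For symmetric matrices, $A\preceq A'$ means that $A'-A$ is positive semidefinite. Positive definite and semidefinite matrices are always symmetric, and $\|A\|$ is the operator norm. The support function of a compact convex set $X$ is $h_X(f):=\max_{x\in X}\ip fx$. For example,
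\begin{equation}\label{eq:support}
h_{Z(v)}(f)=\frac12\sum_iw_i|\ip f{v_i}|.
\end{equation}

\begin{definition}
A set $X$ \textit{fits in} a set $Y$ if some translate of $X$ is contained in $Y$.
\end{definition}

Since $K$ is convex, if $X$ fits in $\lambda K$ and $X'$ fits in $\lambda'K$ with $\lambda,\lambda'\geq0$, then $X+X'$ fits in $(\lambda+\lambda')K$.

\section{Bang systems}\label{sec:bang}

We begin by naming the property that we need of the vectors $u_i$.

\begin{definition}\label{def:system}
A tuple $u=(u_1,\ldots,u_n)$ is a \textit{Bang system} if, for all $b\in\R^d$ and $m_1,\ldots,m_n\in\R$, there are signs $\sigma_1,\ldots,\sigma_n\in\{\pm1\}$ such that the point $x=b+\frac12\sum_j\sigma_jw_ju_j$ satisfies
\begin{equation}\label{eq:escape}
|\ip{a_i}{x}-m_i|\geq w_i/2\qquad\text{for all }i.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:point}
Suppose that $u$ is a Bang system and that $Z(u)$ fits in $\lambda K$. Then for all $m_1,\ldots,m_n$, some $x\in\lambda K$ satisfies~\eqref{eq:escape}.
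\end{proposition}
\begin{proof}
Choose $b$ with $b+Z(u)\subset\lambda K$. The point given by Definition~\ref{def:system} lies in $b+Z(u)$.
\end{proof}

Our goal is therefore a Bang system with a small zonotope. Bang systems come from the following lemma of Bang~\cite{Bang}, whose short proof we recall.

\begin{lemma}[Bang]\label{lem:bang}
Let $M$ be a positive definite $d\times d$ matrix, let $\tau_1,\ldots,\tau_n>0$, and set $u_i:=(\tau_i/w_i)Ma_i$. For all $b\in\R^d$ and $m_1,\ldots,m_n\in\R$, there are signs $\sigma_j$ such that $x=b+\frac12\sum_j\sigma_jw_ju_j$ satisfies
\[
|\ip{a_i}{x}-m_i|\geq\frac{w_i}{2}\ip{a_i}{u_i}\qquad\text{for all }i.
\]
\end{lemma}
\begin{proof}
For $\sigma\in\{\pm1\}^n$, write $\xi=\sum_j\sigma_j\tau_ja_j$, so that $x=b+\frac12M\xi$. Choose $\sigma$ to maximize
\[
\frac14\ip{\xi}{M\xi}+\sum_j\sigma_j\tau_j(\ip{a_j}{b}-m_j).
\]
Changing the sign $\sigma_i$ replaces $\xi$ by $\xi-2\sigma_i\tau_ia_i$, and so decreases this quantity by
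\[
2\sigma_i\tau_i(\ip{a_i}{x}-m_i)-\tau_i^2\ip{a_i}{Ma_i}.
\]
This number is non-negative by maximality. Now divide by $2\tau_i$ and use the equality $\tau_i\ip{a_i}{Ma_i}=w_i\ip{a_i}{u_i}$.
\end{proof}

\section{The Riccati equation}\label{sec:riccati}

Lemma~\ref{lem:bang} leaves us free to choose the matrix $M$ and the multipliers $\tau_i$. We will first choose $M$ as a function of the multipliers, and then choose the multipliers. The following lemma is a standard fact from control theory; see~\cite{LR} for much more general statements. We include a proof of the case that we need.

\begin{lemma}\label{lem:riccati}
Let $\eps>0$. For every positive definite matrix $R$ and every real matrix $B$ of the same size, there is a unique positive definite matrix $M$ with
\begin{equation}\label{eq:general}
MRM=MB+B^TM+\eps I.
\end{equation}
Moreover, $M$ depends continuously on $(R,B)$.
\end{lemma}
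\begin{proof}
Suppose that $M$ is a positive definite solution, and set $A:=B-RM$. Then
\[
A^TM+MA=-MRM-\eps I
\]
is negative definite. Evaluating the associated Hermitian form on a complex eigenvector of $A$, we see that every eigenvalue of $A$ has negative real part.

Let $M_1$ and $M_2$ be two such solutions, with corresponding matrices $A_1$ and $A_2$. Each eigenvalue of the operator $X\mapsto A_1^TX+XA_2$ is the sum of an eigenvalue of $A_1$ and an eigenvalue of $A_2$, so this operator is invertible. Subtracting the two equations gives
\[
A_1^T(M_1-M_2)+(M_1-M_2)A_2=0.
\]
Hence $M_1=M_2$.

Next, consider the map $M\mapsto MB+B^TM-MRM$ on symmetric matrices. Its derivative at a positive definite solution is the invertible operator $X\mapsto A^TX+XA$. By the implicit function theorem and uniqueness, the set $\mathcal U$ of pairs $(R,B)$ admitting a positive definite solution is open, and the solution is continuous on $\mathcal U$.

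We claim that $\mathcal U$ is also closed in the set of all pairs with $R$ positive definite. Let $r>0$ be the least eigenvalue of $R$. Evaluating~\eqref{eq:general} on a unit eigenvector of $M$ with eigenvalue $\|M\|$ gives
\[
r\|M\|^2\leq2\|B\|\|M\|+\eps.
\]
Thus the solutions stay bounded along a convergent sequence of pairs, and a subsequence converges to a positive semidefinite solution $M$ of the limiting equation. If $Mz=0$, then~\eqref{eq:general} gives $\eps\ip zz=0$. So $M$ is positive definite, which proves the claim.

Finally, the set of all pairs is connected, and $\mathcal U$ contains $(I,0)$, with solution $\sqrt\eps\,I$. Therefore $\mathcal U$ contains every pair.
\end{proof}

Let $\Delta:=\{\tau\in\R^n:\tau_i\geq0,\ \sum_i\tau_i=1\}$. For $\tau\in\Delta$, define
\[
Q:=\sum_i\frac{\tau_i^2}{w_i}a_ia_i^T,\qquad B:=\sum_i\tau_ia_ic_i^T.
\]
Fix $\eps>0$. By Lemma~\ref{lem:riccati}, there is a unique positive definite matrix $M=M(\tau)$ such that
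\begin{equation}\label{eq:riccati}
2M(Q+\eps I)M=MB+B^TM+\eps I.
\end{equation}
We set
\[
u_i:=\frac{\tau_i}{w_i}Ma_i,\qquad r_i:=\ip{a_i}{u_i}.
\]
These are continuous functions on $\Delta$. We have $r_i\geq0$, with equality exactly when $\tau_i=0$. The next proposition records the two consequences of~\eqref{eq:riccati} that we will use.

\begin{proposition}\label{prop:identities}
Let $\delta(\eps):=\frac d2\sqrt{\eps(\|S(c)\|+2\eps)}$. For every $\tau\in\Delta$, we have
\begin{enumerate}
\item $S(2u-c)\preceq S(c)+2\eps I$, and
\item $\sum_i\tau_ir_i\geq1-\delta(\eps)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By definition, $\sum_iw_iu_iu_i^T=MQM$ and $\sum_iw_iu_ic_i^T=MB$. Expanding and using~\eqref{eq:riccati}, we find
\begin{equation}\label{eq:square}
\begin{aligned}
S(2u-c)&=4MQM-2(MB+B^TM)+S(c)\\
&=S(c)+2\eps I-4\eps M^2.
\end{aligned}
\end{equation}
This proves (1). Since $S(2u-c)$ is positive semidefinite, Equation~\eqref{eq:square} also shows that $4\eps\|M\|^2\leq\|S(c)\|+2\eps$. In particular, $\eps\tr M\leq\delta(\eps)$.

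Now multiply~\eqref{eq:riccati} on the left by $M^{-1}$ and take traces. This gives
\[
2\tr(QM)+2\eps\tr M=2\tr B+\eps\tr(M^{-1})\geq2\tr B.
\]
We have $\tr B=\sum_i\tau_i\ip{a_i}{c_i}=1$, while
\[
\tr(QM)=\sum_i\frac{\tau_i^2}{w_i}\ip{a_i}{Ma_i}=\sum_i\tau_ir_i.
\]
Thus $\sum_i\tau_ir_i\geq1-\eps\tr M\geq1-\delta(\eps)$.
\end{proof}

\subsection{Balancing the multipliers}
Proposition~\ref{prop:identities} bounds an average of the numbers $r_i$. To apply Lemma~\ref{lem:bang}, we need a bound for each of them.

\begin{lemma}\label{lem:balance}
There exists $\tau\in\Delta$ with all $\tau_i>0$ and $r_1=\cdots=r_n\geq1-\delta(\eps)$.
\end{lemma}
\begin{proof}
Let $g_i:=\max_jr_j-r_i$ and $g:=\sum_ig_i$. These functions are continuous and non-negative, so
\[
\tau\longmapsto\left(\frac{\tau_i+g_i(\tau)}{1+g(\tau)}\right)_{i=1}^n
\]
is a continuous map from $\Delta$ to itself. By Brouwer's theorem it has a fixed point $\tau$, at which $g_i=g\tau_i$ for every $i$.

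Choose $k$ with $r_k=\max_jr_j$. Some coordinate of $\tau$ is positive, so $r_k>0$ and hence $\tau_k>0$. As $g_k=0$, it follows that $g=0$. Thus all the $r_i$ equal $r_k$, and in particular all the $\tau_i$ are positive. Their common value is $\sum_i\tau_ir_i$, so the lower bound follows from Proposition~\ref{prop:identities}.
\end{proof}

Letting $\eps$ tend to zero, we obtain the Bang system described in the introduction.

\begin{theorem}\label{thm:system}
There is a tuple $v$ such that $S(v)\preceq S(c)$ and $u=\frac12(c+v)$ is a Bang system.
\end{theorem}
\begin{proof}
For each $\eps\in(0,1)$, choose $\tau$ as in Lemma~\ref{lem:balance}, and let $u^\eps$ be the corresponding tuple. Since the $w_i$ are positive, Proposition~\ref{prop:identities}(1) shows that these tuples are bounded. Choose a sequence $\eps_k\to0$ along which they converge to a tuple $u$, and set $v:=2u-c$. Passing to the limit in Proposition~\ref{prop:identities}(1) gives $S(v)\preceq S(c)$.

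Now fix $b$ and $m_1,\ldots,m_n$. For each $k$, Lemmas~\ref{lem:bang} and~\ref{lem:balance} provide a sign vector $\sigma$ such that
\[
\left|\Big\langle a_i,\,b+\frac12\sum_j\sigma_jw_ju_j^{\eps_k}\Big\rangle-m_i\right|\geq(1-\delta(\eps_k))\frac{w_i}{2}\qquad\text{for all }i.
\]
Some sign vector occurs for infinitely many $k$. Since $\delta(\eps_k)\to0$, this sign vector satisfies~\eqref{eq:escape} for the tuple $u$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:asymmetry}}\label{sec:proof}

It remains to fit $Z(v)$ into a multiple of $K$, knowing only that $S(v)\preceq S(c)$. We use the familiar principle that containment up to translation can be tested on $d+1$ directions at a time; compare~\cite{Lutwak}.

\begin{lemma}\label{lem:helly}
Let $X\subset\R^d$ be non-empty, compact and convex, and let $\lambda>0$. Suppose that
\[
\sum_{k=0}^dh_X(f_k)\leq\lambda\sum_{k=0}^dh_K(f_k)
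\]
for all $f_0,\ldots,f_d\in\R^d$ with $\sum_kf_k=0$. Then $X$ fits in $\lambda K$.
\end{lemma}
\begin{proof}
We have $X\subset t+\lambda K$ if and only if $t$ lies in each of the closed half-spaces
\[
\{t:\ip ft\geq h_X(f)-\lambda h_K(f)\},\qquad f\neq0.
\]
Suppose that these have no common point. The half-spaces given by the standard basis vectors and their negatives have bounded intersection, so by compactness some finite subfamily has no common point. By Helly's theorem, we may take this subfamily to be given by $d+1$ vectors $f_0,\ldots,f_d$. Farkas' lemma then provides $\mu_k\geq0$ with
\[
\sum_k\mu_kf_k=0\qquad\text{and}\qquad\sum_k\mu_k\big(h_X(f_k)-\lambda h_K(f_k)\big)>0.
\]
The vectors $\mu_kf_k$ contradict the hypothesis.
\end{proof}

The constant $\rho_d$ enters through the following inequality.

\begin{lemma}\label{lem:norms}
If the coordinates of $y\in\R^{d+1}$ sum to zero, then $\|y\|_1\leq\sqrt2\,\rho_d\|y\|_2$.
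\end{lemma}
\begin{proof}
We may assume $y\neq0$. Let $j\in\{1,\ldots,d\}$ be the number of positive coordinates. These sum to $\|y\|_1/2$, and the others sum to $-\|y\|_1/2$. By the Cauchy--Schwarz inequality,
\[
\|y\|_2^2\geq\frac{\|y\|_1^2}{4}\left(\frac1j+\frac1{d+1-j}\right)=\frac{d+1}{4j(d+1-j)}\|y\|_1^2.
\]
The integer $4j(d+1-j)$ is at most $(d+1)^2$ if $d$ is odd, and at most $d(d+2)$ if $d$ is even. In both cases this bound equals $2(d+1)\rho_d^2$.
\end{proof}

\begin{proposition}\label{prop:fit}
Suppose that $S(v)\preceq S(c)$. Then
\begin{enumerate}
\item $Z(v)$ fits in $\rho_dWK$, and
\item $Z(v)$ fits in $\frac12(1+s(K))WK$.
\end{enumerate}
\end{proposition}
\begin{proof}
For any matrix $F$ with $d$ columns, we have $\sum_iw_i\|Fv_i\|_2^2=\tr(FS(v)F^T)$, and similarly for $c$. The hypothesis and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{eq:cs}
\sum_iw_i\|Fv_i\|_2\leq\Big(W\sum_iw_i\|Fc_i\|_2^2\Big)^{1/2}\leq W\max_i\|Fc_i\|_2.
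\end{equation}

To prove (1), let $f_0,\ldots,f_d$ be vectors with sum zero. Let $F$ be the matrix with rows $f_k^T$, and set $H:=\sum_kh_K(f_k)$. For $x\in K$, the vector
\[
\beta(x):=\big(h_K(f_k)-\ip{f_k}{x}\big)_{k=0}^d
\]
has non-negative coordinates with sum $H$. Hence $\|\beta(x)\|_2\leq H$, and any two such vectors have non-negative inner product. Since $Fc_i=\beta(q_i)-\beta(p_i)$, it follows that $\|Fc_i\|_2\leq\sqrt2H$. The coordinates of each $Fv_i$ sum to zero, so~\eqref{eq:support}, Lemma~\ref{lem:norms} and~\eqref{eq:cs} yield
\[
\sum_kh_{Z(v)}(f_k)=\frac12\sum_iw_i\|Fv_i\|_1\leq\frac{\rho_d}{\sqrt2}\sum_iw_i\|Fv_i\|_2\leq\rho_dWH.
\]
Now apply Lemma~\ref{lem:helly}.

To prove (2), take $F$ in~\eqref{eq:cs} to be a single row $f^T$. Since $\pm c_i\in K-K$, we obtain $h_{Z(v)}(f)\leq\frac W2h_{K-K}(f)$. Thus $Z(v)\subset\frac W2(K-K)$, and $K-K$ fits in $(1+s(K))K$.
\end{proof}

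To treat both theorems at once, set
\[
\gamma(K):=\min\left\{\frac{1+\rho_d}{2},\ \frac{3+s(K)}{4}\right\}.
\]

\begin{corollary}\label{cor:small}
There is a Bang system $u$ such that $Z(u)$ fits in $\gamma(K)WK$.
\end{corollary}
\begin{proof}
Let $u=\frac12(c+v)$ be as in Theorem~\ref{thm:system}. Then $Z(u)\subset\frac12Z(c)+\frac12Z(v)$. The zonotope $Z(c)$ is a translate of $\sum_iw_i[q_i,p_i]$, which lies in $WK$ by convexity. Combining this with Proposition~\ref{prop:fit} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:asymmetry}]
Write the planks $P_i$ in the form~\eqref{eq:plank}, so that $w_i=\rw_K(P_i)$. We must show that $\gamma(K)W\geq1$. Suppose not, and set
\[
w_i':=\frac{w_i}{\gamma(K)W}>w_i.
\]
Then $\gamma(K)\sum_iw_i'=1$. Apply Corollary~\ref{cor:small} and Proposition~\ref{prop:point} with the numbers $w_i'$ in place of the $w_i$. We obtain a point $x\in K$ with
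\[
|\ip{a_i}{x}-m_i|\geq w_i'/2>w_i/2\qquad\text{for all }i.
\]
This point lies in none of the planks, which is a contradiction. The values stated for $d=2$ and $d=3$ come from $\rho_2=2/\sqrt3$ and $\rho_3=\sqrt2$.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:main}, one may replace $d$ by the dimension of the span of the normals. Indeed, orthogonal projection onto this span preserves both the covering and the relative widths. For instance, planks in three directions that cover a convex body of any dimension have total relative width at least $2\sqrt2-2$.
\end{remark}

\section{Examples}\label{sec:examples}

We give two examples in which $K$ is a triangle with vertices $z_1,z_2,z_3$. Indices are read modulo $3$, and $w_1=w_2=w_3=w$.

\begin{example}\label{ex:chords}
The chords need not form a Bang system. Let $a_i$ be the gradient of the $i$-th barycentric coordinate, so that the planks are parallel to the sides. We may choose $c_i=z_i-z_{i+1}$. Take any $b$, and set $m_i=\ip{a_i}{b}$. For $x=b+\frac w2\sum_j\sigma_jc_j$, we have
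\[
\ip{a_i}{x}-m_i=\frac w2(\sigma_i-\sigma_{i-1}).
\]
Two of the three signs must agree, so one of these numbers is zero.
\end{example}

\begin{example}
Let $K$ be equilateral with side length $1$, and again let $c_i=z_i-z_{i+1}$. Let $\nu_i$ be the rotation of $c_i$ through the angle $\alpha=\pi/12$. The width of $K$ in the direction $\nu_i$ is $\cos\alpha$, so $a_i=\nu_i/\cos\alpha$ is normalized and $c_i$ is its chord.

Lemma~\ref{lem:bang}, with $M=I$ and $\tau_i=w\cos^2\alpha$, shows that the vectors $u_i=(\cos\alpha)\nu_i$ form a Bang system. The vector $v_i=2u_i-c_i$ is the rotation of $c_i$ through $2\alpha$. Hence
\[
S(v)=S(c)=\tfrac32wI,
\]
and $v$ satisfies the conclusion of Theorem~\ref{thm:system}.

Let $f_1,f_2,f_3$ be the negatives of the gradients of the barycentric coordinates. They are the outer normals to the sides, have length $2/\sqrt3$, and satisfy $\sum_kf_k=0$ and $\sum_kh_K(f_k)=1$. Since three numbers with sum zero satisfy $\frac12\sum_k|y_k|=\max_k|y_k|$, Equation~\eqref{eq:support} gives
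\[
\sum_kh_{Z(u)}(f_k)=w\sum_i\max_k|\ip{f_k}{u_i}|=\frac{2}{\sqrt3}W\cos^2\alpha=\frac{1+\rho_2}{2}W.
\]
Thus $Z(u)$ does not fit in any smaller multiple of $K$ than the one in Corollary~\ref{cor:small}. Improving the planar constant by this method would require more information about the Bang system than Theorem~\ref{thm:system} provides.
\end{example}

\section{Application: cutting a convex body by hyperplanes}\label{sec:cuts}

The affine plank conjecture has a well-known reformulation as a pigeonhole principle: if $K$ is cut by $n$ hyperplanes, then one of the pieces should contain a translate of $\frac1{n+1}K$. See~\cite{Alexander,BB} for this connection, and~\cite{Ball} for the symmetric case. The usual reduction to planks gives the following estimate.

\begin{theorem}
Let $H_1,\ldots,H_n$ be hyperplanes in $\R^d$, and let $t:=1/(1+\gamma(K)n)$. Then $K$ contains a translate of $tK$ whose interior meets none of the $H_i$. In particular, if a planar convex body is cut by $n$ lines, then one of the pieces contains a homothetic copy of the body with ratio $1/(1+1.078n)$.
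\end{theorem}
\begin{proof}
Write $H_i=\{x:\ip{a_i}{x}=\eta_i\}$, with $a_i$ normalized as in Section~\ref{sec:notation}. Set $w_i:=t$ and $m_i:=\eta_i-\frac t2\ip{a_i}{p_i+q_i}$. Then $\gamma(K)W=1-t$, so Corollary~\ref{cor:small} and Proposition~\ref{prop:point} give a point $x\in(1-t)K$ with $|\ip{a_i}{x}-m_i|\geq t/2$ for all $i$.

By convexity, $x+tK\subset K$. On the interior of $x+tK$, the values of $\ip{a_i}{\cdot}-\eta_i$ form an open interval of length $t$ centered at $\ip{a_i}{x}-m_i$. This interval does not contain zero, so the interior misses $H_i$. The planar statement follows from $\gamma(K)\leq\frac12+\frac1{\sqrt3}<1.078$.
\end{proof}

\end{document}
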